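\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gt}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\le}{\leqslant}
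\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Lower bounds for Maass forms without orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an anisotropic semisimple group over a totally real field, with a single noncompact archimedean factor. Suppose that this factor is $\R$-almost simple, is not split, and admits a rational Cartan involution. Brumley and Marshall proved that the congruence manifolds attached to $G$ carry Laplace eigenfunctions whose sup norms exceed a power of the eigenvalue. We give a short proof of their theorem, in which the analysis of the trace formula is replaced by an elementary bound for the volume of the set of points almost fixed by an isometry. The exponent, which was ineffective, becomes explicit. We also recover their hybrid bound in the level and the spectral parameter.
\end{abstract}

\maketitle

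\section{Introduction}

Let $\psi$ be an $L^2$-normalized solution of $(\Delta+\lambda^2)\psi=0$ on a closed Riemannian $n$-manifold $Y$. By the work of Avakumovi\'c \cite{Av} and Levitan \cite{Le}, one has $\|\psi\|_\infty\ll\lambda^{(n-1)/2}$ as $\lambda\to\infty$. In negative curvature most eigenfunctions are expected to be of size $O_\epsilon(\lambda^\epsilon)$, and a sequence whose sup norms grow like a power of $\lambda$ is called \emph{exceptional}.

Rudnick and Sarnak \cite{RS} discovered exceptional sequences on certain arithmetic hyperbolic $3$-manifolds. Donnelly \cite{Do} found examples in higher dimensions, and Mili\'cevi\'c \cite{Mi} used amplification to treat all $3$-manifolds of Maclachlan--Reid type. Brumley and Marshall \cite{BM} then extended the method of Mili\'cevi\'c to semisimple groups of any type and rank. Their argument rests on deep uniform estimates for the terms of the trace formula. In this paper we prove their theorems without those estimates.

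\subsection{Statement of results}

Let $F$ be a totally real number field with a distinguished real place $v_0$. Throughout, $G$ denotes a connected anisotropic semisimple $F$-group such that
\begin{enumerate}
\item $G_{v_0}$ is $\R$-almost simple, and is neither compact nor split;
\item $G_v$ is compact at every other real place $v$;
\item some $F$-involution $\theta$ of $G$ is a Cartan involution at $v_0$.
\end{enumerate}
Let $H$ be the identity component of $G^\theta$, and put $K_\infty=H_{v_0}\times\prod_{v\mid\infty,\,v\neq v_0}G_v$. A compact open subgroup $K\subset G(\A_f)$ determines the compact congruence manifold (or orbifold)
\[
Y=G(F)\backslash G(\A)/KK_\infty .
\]
The simple factors of $G_{v_0}\times\C$ all have the same Coxeter number, which we call $h$.

\begin{theorem}\label{thm1}
Let $0<\delta<1/(8h+18)$. There is an infinite orthonormal sequence of functions $\psi_i$ on $Y$ such that
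\[
(\Delta+\lambda_i^2)\psi_i=0\qquad\text{and}\qquad\|\psi_i\|_\infty\gg\lambda_i^\delta .
\]
\end{theorem}

This is \cite[Theorem 1.1]{BM}, except that the exponent there is logically ineffective. We have not optimized ours. For orthogonal groups, the theta correspondence gives much larger exponents in the cases where it has been applied \cite{RS,Do,BM2}.

\subsection{The hybrid result}\label{sec:hybrid}

Fix an $F$-embedding $G\subset\SL_s$, and use it to define integral models of $G$ and its subgroups. Let $D$ be any positive integer such that $G$ and $H$ are reductive over $\cO[1/D]$ and $K=K_D\times\prod_{v\nmid D\infty}K_v$, with $K_v=G(\cO_v)$. For $N$ prime to $D$ and $v\mid N$, put $K_{N,v}=K_v(N)H(\cO_v)$, where $K_v(N)$ is the principal congruence subgroup of level $N$. Let $K_N$ be obtained from $K$ by replacing $K_v$ with $K_{N,v}$ at these places, and give
\[
Y_N=G(F)\backslash G(\A)/K_NK_\infty
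\]
total volume one.

A Hecke--Maass form on $Y_N$ is a joint eigenfunction of the invariant differential operators and the Hecke operators away from $ND$. Its system of eigenvalues is called a \emph{spectral datum} $c$. The archimedean part of $c$ is a spectral parameter $\xi(c)\in\ga_\C^*/W$, normalized so that $\ga^*$ is the tempered spectrum; distances between parameters are minimized over the Weyl group $W$. We write $V(N,c)$ for the space of forms with datum $c$. The following is \cite[Theorem 1.2]{BM}.

\begin{theorem}\label{thm2}
There are $\delta>0$, depending only on $G$, and $Q>1$ for which the following holds. Let $N$ be prime to $D$, let $\xi\in\ga^*$, and suppose that $N(1+\|\xi\|)$ is large enough. Then there are a spectral datum $c$ with $\|\xi(c)-\xi\|\le Q$ and a nonzero $\psi\in V(N,c)$ satisfying
\[
\|\psi\|_\infty\gg N^\delta(1+\|\xi\|)^\delta\sqrt{\dim V(N,c)}\,\|\psi\|_2 .
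\]
\end{theorem}

\subsection{The method of proof}

As in \cite{IS,Mi,BM}, we construct a positive operator whose kernel is much larger at the base point of $Y$ than it is on average along the diagonal. The main difficulty in \cite{BM} is to estimate this average, which is a trace. It is expanded there over conjugacy classes. One must then count the classes and bound volumes of centralizers and $p$-adic orbital integrals, using the work of Shin--Templier and its appendices by Kottwitz and Cluckers--Gordon--Halupczok \cite{ST}. One also needs new bounds for singular real orbital integrals and, when the level varies, results of Finis--Lapid \cite{FL}.

We never form conjugacy classes. We integrate the kernel over a compact set, one element $\gamma\in G(F)$ at a time. In a fixed ball of the symmetric space, the points that $\gamma$ moves by at most $r$ lie in a slab of width $O(r/|\Ad\gamma-1|_{v_0})$. If $\gamma$ is not central, the product formula keeps $\Ad\gamma$ away from $1$. These two observations give the whole trace estimate.

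For Theorem \ref{thm1} we also dispense with spherical harmonic analysis, by taking a nonnegative bump function of radius $r$ at infinity. The lower bound at the base point then follows by discarding terms, and one application of $1-r^2\Delta$ controls the large eigenvalues. Beyond standard structure theory, the proof uses only the spectral expansion of a kernel, the density of split primes, and the formula for the degree of a Hecke operator. It occupies Sections \ref{sec:comparison}--\ref{sec:trace}.

Theorem \ref{thm2} is proved in Section \ref{sec:level}. There the level is handled by restricting to a rational curve in $G$, which leads to a polynomial congruence in one variable. To localize the spectral parameter we retain one analytic input from \cite{BM}, the bound for spherical functions of Blomer--Pohl \cite{BP} and Matz--Templier \cite{MT}.

\subsection{Relation to earlier work}

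Our amplifier is that of \cite{BM}, and our use of the product formula is modelled on \cite[Lemma 5.1]{BM}, where it is applied to the relative trace formula. Brumley and Marshall obtain the cocharacter defining the amplifier from a theorem of Marshall \cite[Theorem 8.3]{Ma}. We prove what is needed directly, using the classical comparison of $\gk$ with $\p$ through a regular element of $\ga$. No result of \cite{BM} or \cite{Ma} is assumed.

The idea of estimating Hecke traces without a decomposition into conjugacy classes is not new. Finis and Matz \cite{FM} do so for split groups over $\mathbb Q$, using reduction theory and the Bruhat decomposition. Ramacher and Wakatsuki \cite{RW} treat compact quotients with Fourier integral operators, combined, for a fixed $K_\infty$-type, with Fourier inversion of orbital integrals. These papers prove asymptotic formulae, whereas an upper bound is enough for us.

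\section{Notation}

\subsection{Fields and constants}

We write $\cO$ for the integers of $F$, and $\A=F_\infty\times\A_f$ for its adeles. At a finite place, $\cO_v$, $\varpi_v$ and $q_v$ are the local integers, a uniformizer and the order of the residue field. The absolute values $|\cdot|_v$ are normalized to satisfy the product formula. For a vector, matrix or polynomial, $|\cdot|_v$ is the largest absolute value of a coefficient.

Implied constants may depend on $G$, $\theta$, $K$, $\delta$ and on choices made once and for all. They never depend on a varying place $v$ or on the parameters $P$, $S$, $r$, $N$, $\xi$. Likewise, $c_v\ge1$ denotes a constant, not always the same, which equals $1$ for almost all $v$.

\subsection{The symmetric space}

Let $\g=\gk+\p$ be the Cartan decomposition of $\Lie G_{v_0}$ given by $\theta$, and let $\ga\subset\p$ be a maximal abelian subspace. The symmetric space $X=G_{v_0}/G_{v_0}^\theta$ has dimension $n$, base point $o$, and a distance $d$ coming from the Killing form. For $g\in G_\infty$ we put $|g|=d(o,g_{v_0}o)$. Each $g\in G_{v_0}$ can be written as $e^Z\kappa$, with $Z\in\p$, $\|Z\|=|g|$ and $\theta(\kappa)=\kappa$.

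If the real points of a connected algebraic group are compact, they are connected \cite[\S24.6]{Bo}. Hence $K_\infty$ is the stabilizer of $o$ in the topological identity component $G_\infty^0$, and $X=G_\infty^0/K_\infty$.

\subsection{Heights}

Fix an $F$-basis of $\Lie G$, and for $g\in G(\A_f)$ put $\|g\|_f=\prod_{v\nmid\infty}|\Ad g_v|_v$. Every factor is at least $1$, since $\det\Ad=1$. This height is submultiplicative and bounded on compact sets.

Let $\ell$ be a fixed affine-linear map over $F$ from matrices to vectors. If $\gamma\in G(F)$ and $a=\ell(\Ad\gamma)$ is nonzero, then for all integers $N\ge1$
\be\label{liouville}
|a|_{v_0}\prod_{v\mid N}|a|_v\gg\|\gamma\|_f^{-1}.
\ee
Indeed, $\prod_v|a|_v\ge1$ by the product formula. The factors at the real places $v\neq v_0$ are bounded because $G_v$ is compact, and at finite places $|a|_v\le c_v|\Ad\gamma|_v$.

\subsection{Hecke--Maass forms}

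We normalize Haar measures so that $K$ and $[G]=G(F)\backslash G(\A)$ have volume one. Let $\cH_\infty$ be the algebra of bi-$K_\infty$-invariant functions in $C_c^\infty(G_\infty^0)$, extended by zero to $G_\infty$. For $v\nmid D\infty$, we view the spherical Hecke algebra $\cH_v$ as consisting of bi-$K$-invariant functions on $G(\A_f)$. These algebras are commutative and closed under $f^*(g)=\overline{f(g^{-1})}$.

Let $\{\psi_i\}$ be an orthonormal basis of Hecke--Maass forms on $Y$, with $(\Delta+\lambda_i^2)\psi_i=0$ and $\lambda_i\ge0$. Define eigenvalues by $\int f(g)\psi_i(xg)\,dg=\widehat f(\psi_i)\psi_i(x)$. If $\omega$ is a finite sum of elements of the $\cH_v$, $\Phi=\omega*\omega^*$ and $k\in\cH_\infty$, we have the pre-trace formula
\be\label{pretrace}
\sum_i|\widehat\omega(\psi_i)|^2\,\widehat k(\psi_i)\,|\psi_i(x)|^2
=\sum_{\gamma\in G(F)}\Phi(x_f^{-1}\gamma x_f)\,k(x_\infty^{-1}\gamma x_\infty).
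\ee
It converges absolutely and uniformly in $x\in G(\A)$, as $k$ is smooth and $[G]$ is compact.

\section{A comparison of amplified sums}\label{sec:comparison}

We first state two propositions and deduce Theorem \ref{thm1} from them. They are proved in Sections \ref{sec:amp} and \ref{sec:trace}.

\subsection{The two estimates}

\begin{prop}\label{amplifier}
There are a set $\cP$ of finite places prime to $D$, of positive natural density, and nonnegative functions $\tau_v\in\cH_v$ for $v\in\cP$, with the following properties. Let $S\subset\{v\in\cP:q_v\le P\}$, and put $\omega=\sum_{v\in S}\tau_v$ and $\Phi=\omega*\omega^*$. Then
\begin{enumerate}[(a)]
\item $0\le\Phi\le|S|$;
\item $\|\Phi\|_1\ll|S|^2P^{4h-4}$, and $\|g\|_f\ll P^{12}$ on the support of $\Phi$;
\item $\sum_{\gamma\in H(F)}\Phi(\gamma)\gg|S|^2$.
\end{enumerate}
\end{prop}

\begin{prop}\label{trace}
Let $\omega$ be as above and let $0<r\le1$. If $k\in\cH_\infty$ is supported in $\{|g|\le r\}$, then
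\[
\sum_i|\widehat\omega(\psi_i)|^2\,\widehat k(\psi_i)\ll\|k\|_\infty\big(|S|+r|S|^2P^{4h+8}\big).
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm1}}

Let $P$ be large, and take
\[
S=\{v\in\cP:q_v\le P\},\qquad r=P^{-4h-9}.
\]
Then $|S|\asymp P/\log P$, and our assumption on $\delta$ gives $|S|^{1/2}\gg r^{-\delta}$.

Fix a smooth $\chi\ge0$ on $\R$ with $\chi(0)=1$ that vanishes on $[1/4,\infty)$. Define $u,u'\in\cH_\infty$ by
\[
u(g)=\chi(|g|^2/r^2),\qquad u'=(1-r^2\Delta)u .
\]
Both are supported in $\{|g|\le r/2\}$. In normal coordinates on $X$, the function $u$ is a fixed bump function rescaled by $r$. Thus $u'$ is bounded, and $\|u'\|_2\ll r^{n/2}\ll\|u\|_2$. Integration by parts gives $\widehat{u'}(\psi_i)=(1+r^2\lambda_i^2)\widehat u(\psi_i)$. Introduce the weights
\[
w_i=|\widehat\omega(\psi_i)|^2\,|\widehat u(\psi_i)|^2/\|u\|_2^2 .
\]

Apply \eqref{pretrace} with $x=1$ and $k=u*u^*$. All terms on the right are nonnegative. For $\gamma\in H(F)$ we have $\gamma_\infty\in K_\infty$, so $k(\gamma)=\|u\|_2^2$. Keeping only these terms, Proposition \ref{amplifier}(c) gives
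\be\label{lower}
\sum_iw_i|\psi_i(1)|^2\gg|S|^2 .
\ee
Next apply Proposition \ref{trace} to $k=u'*(u')^*$, for which $\|k\|_\infty\le\|u'\|_2^2\ll\|u\|_2^2$. By the choice of $r$,
\be\label{upper}
\sum_iw_i(1+r^2\lambda_i^2)^2\ll|S| .
\ee
By \eqref{lower} and \eqref{upper}, there is an index $i=i(P)$ with
\[
|\psi_i(1)|\gg|S|^{1/2}(1+r^2\lambda_i^2)\gg r^{-\delta}(1+r^2\lambda_i^2)\ge\max(r^{-\delta},\lambda_i^\delta).
\]
As $r^{-\delta}\to\infty$ with $P$, infinitely many distinct indices occur. This proves Theorem \ref{thm1}. \qed

\section{The amplifier}\label{sec:amp}

\subsection{The choice of cocharacter}

We embed $F$ in $\C$ by $v_0$. Given a cocharacter $\nu$ of $H_\C$, let $e_G$ and $e_H$ be the sums of its positive weights, with multiplicity, on $\g_\C$ and on $\gk_\C$. The next lemma is the only place where we use that $G_{v_0}$ is not split.

\begin{lemma}\label{cochar}
There is a cocharacter $\nu$ of $H_\C$ whose weights on $\g_\C$ lie in $[-6,6]$, and for which $0<e_G\le4h-4$ and $e_G\le2e_H$.
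\end{lemma}

\begin{proof}
Extend $\ga$ to a Cartan subalgebra $\gt+\ga$ of $\g$ with $\gt\subset\gk$. As $\g$ is not split, $\gt\neq0$. The coroots span $(\gt+\ga)_\C$, so $\nu=\alpha^\vee+\theta\alpha^\vee$ is nonzero for some coroot $\alpha^\vee$. This cocharacter is fixed by $\theta$, and so takes values in $H_\C$. It acts trivially on $\ga$.

Let $Z\in\ga$ be regular. The map $\ad Z:\p_\C\to\gk_\C$ commutes with $\nu$, and its kernel $\ga_\C$ has weight zero. Every positive weight therefore occurs at least as often in $\gk_\C$ as in $\p_\C$, which gives $e_G\le2e_H$.

The nonzero weights of $\nu$ are of the form $\langle\beta,\nu\rangle$ with $\beta$ a root. Each is a sum of two Cartan integers, so lies in $[-6,6]$. Finally, $e_G=\frac12\sum_\beta|\langle\beta,\nu\rangle|$ is the value at $\nu$ of a Weyl-invariant norm. On a dominant coroot this norm is twice the height, so it is at most $2(h-1)$ on every coroot. Hence $0<e_G\le4h-4$.
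\end{proof}

\subsection{Proof of Proposition \ref{amplifier}}

Choose maximal $F$-tori $T_H\subset T$ of $H$ and $G$, and a finite Galois extension $F'/F$ splitting $T$. After conjugation by $H(\C)$, the cocharacter $\nu$ takes values in $T_H$, and so is defined over $F'$. Write $\Ad\nu(t)=\sum_{|j|\le6}t^jA_j$, with matrices $A_j$ over $F'$.

Let $\cP$ consist of the finite places $v\nmid D$ that split completely in $F'$, and for each of them fix an embedding $F'\to F_v$ over $F$. Discarding finitely many places, we may assume that the $A_j$ are integral at $v$, and that $T_H$ and $T$ are split maximal tori of $H$ and $G$ over $\cO_v$. The set $\cP$ has positive density by Chebotarev's theorem.

For $L=G$ or $H$, let $\mathcal B$ be the variety of parabolic subgroups of $L$ of the type defined by $\nu$. The degree formula for split reductive groups \cite[Proposition 7.4]{Gr} reads
\be\label{degree}
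\#\big(L(\cO_v)\nu(\varpi_v)L(\cO_v)/L(\cO_v)\big)=q_v^{e_L-\dim\mathcal B}\,\#\mathcal B(\mathbb F_{q_v})\asymp q_v^{e_L},
\ee
where the last step is the Bruhat decomposition. Let $d_v$ be this number for $L=G$, and define
\[
\tau_v=d_v^{-1/2}\,\mathbf 1_{K\nu(\varpi_v)K}.
\]

Since $\nu(\varpi_v)\notin K_v$, the $\tau_v$ have disjoint supports, and they are orthonormal. Cauchy--Schwarz gives $0\le\Phi\le\|\omega\|_2^2=|S|$, which is (a). For (b), we have $\|\Phi\|_1=(\sum_{v\in S}d_v^{1/2})^2\ll|S|^2P^{e_G}$. Moreover, $\Phi$ is supported on the sets $K\nu(\varpi_v)K\nu(\varpi_w)^{-1}K$ with $v,w\in S$, and $\|\nu(\varpi_v)^{\pm1}\|_f\le q_v^6$.

To prove (c), let $O$ be the image of $H(\A_f)$ in $G(\A_f)/K$. By \eqref{degree} and Lemma \ref{cochar},
\[
\sum_{y\in O}\omega(y)\gg\sum_{v\in S}q_v^{e_H-e_G/2}\ge|S| .
\]
As $H(F)\backslash H(\A)$ is compact, $O$ is a union of finitely many $H(F)$-orbits $O_1,\dots,O_m$. Therefore
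\[
\sum_{\gamma\in H(F)}\Phi(\gamma)=\sum_{\gamma\in H(F)}\ \sum_{y\in G(\A_f)/K}\omega(\gamma y)\omega(y)
\ge\sum_{j=1}^m\Big(\sum_{y\in O_j}\omega(y)\Big)^2\gg|S|^2 ,
\]
by Cauchy--Schwarz. \qed

\section{The amplified trace}\label{sec:trace}

\subsection{Almost fixed points}

\begin{lemma}\label{slab}
Let $B\subset X$ be a fixed ball centered at $o$. For $g\in G_{v_0}$ with $\Ad g\neq1$, and $0<r\le1$, the set $\cE=\{z\in B:d(z,gz)\le r\}$ has volume $O(r/|\Ad g-1|_{v_0})$.
\end{lemma}

\begin{proof}
We may assume that $\cE$ is nonempty. After conjugating $g$ by a bounded element and doubling the radius of $B$, we may assume that $o\in\cE$; this changes $|\Ad g-1|_{v_0}$ by a bounded factor. Then $g=e^Z\kappa$, with $\|Z\|\le r$ and $\kappa o=o$. Let $\epsilon$ be the operator norm of $\Ad\kappa-1$ on $\p$. The ideal $\p+[\p,\p]$ is all of $\g$, as $\g$ is simple, so $|\Ad\kappa-1|_{v_0}\ll\epsilon$. Hence
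\[
|\Ad g-1|_{v_0}\ll r+\epsilon .
\]

The element $e^Z$ moves each point of $B$ by $O(r)$, so $d(z,\kappa z)\ll r$ for $z\in\cE$. Now use the coordinates $z=e^Vo$, with $V\in\p$. They distort distance and volume on $B$ by bounded factors, and in them $\kappa$ acts by $\Ad\kappa$. Thus $\|(\Ad\kappa-1)V\|\ll r$ on $\cE$. If $\epsilon>0$, this confines the bounded vector $V$ to a slab of width $O(r/\epsilon)$. In all cases
\[
\vol\cE\ll\min(1,r/\epsilon)\ll r/(r+\epsilon)\ll r/|\Ad g-1|_{v_0}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{trace}}

As $[G]$ is compact, it is covered by the images of finitely many sets $\Omega\times y_jK$, with $\Omega\subset G_\infty$ compact and $y_j\in G(\A_f)$. Let $C$ be the compact set $\Omega\{|g|\le1\}\Omega^{-1}$. We may assume that $1\in\Omega$ and $y_1=1$.

We make two observations. First, $|x^{-1}\gamma x|=d(xo,\gamma xo)$ for $x\in G_\infty$. If $\gamma\in G(F)$ is not central, \eqref{liouville} with $N=1$ gives $|\Ad\gamma-1|_{v_0}\gg\|\gamma\|_f^{-1}$. By Lemma \ref{slab},
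\be\label{volume}
\vol\{x\in\Omega:|x^{-1}\gamma x|\le r\}\ll r\|\gamma\|_f\qquad(0<r\le1).
\ee
Secondly, suppose that $\gamma,\gamma'\in G(F)$ lie in $C$ at infinity, and that $y_j^{-1}\gamma y_j$ and $y_j^{-1}\gamma'y_j$ have the same image in $G(\A_f)/K$. Then $\gamma^{-1}\gamma'$ lies in the fixed finite set $G(F)\cap(C^{-1}C\times y_jKy_j^{-1})$. Consequently
\be\label{count}
\sum_{\gamma\in G(F),\ \gamma_\infty\in C}\Phi(y_j^{-1}\gamma y_j)\ll\|\Phi\|_1 .
\ee

Integrating \eqref{pretrace} over $[G]$ gives
\be\label{integrated}
\Big|\sum_i|\widehat\omega(\psi_i)|^2\,\widehat k(\psi_i)\Big|\le\sum_j\sum_{\gamma\in G(F)}\Phi(y_j^{-1}\gamma y_j)\int_\Omega|k(x^{-1}\gamma x)|\,dx .
\ee
The finitely many central $\gamma$ contribute $O(\|k\|_\infty|S|)$, by Proposition \ref{amplifier}(a). Any other $\gamma$ that contributes has $\gamma_\infty\in C$ and $\|\gamma\|_f\ll P^{12}$. By \eqref{volume} and \eqref{count}, these terms add up to $O(\|k\|_\infty\,rP^{12}\|\Phi\|_1)$. The proposition follows from the bound for $\|\Phi\|_1$. \qed

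\section{The level-eigenvalue aspect}\label{sec:level}

The proof of Theorem \ref{thm1} is now complete. For Theorem \ref{thm2} we need test functions localized near $\xi$, and an analogue of \eqref{volume} at the places dividing $N$.

\subsection{The archimedean test functions}

Let $\varphi_\mu$ be the spherical function on $G_\infty^0$ with parameter $\mu\in\ga_\C^*$, and let $\rho$ be the half-sum of the positive restricted roots $\alpha$, counted with their multiplicities $m_\alpha$. We use the following facts.
\begin{itemize}
\item A function $k\in\cH_\infty$ acts on a Maass form of parameter $\mu$ by $\widehat k(\mu)=\int k\varphi_\mu$. Such a $\mu$ lies in the tube $\cT=\{\|\Im\mu\|\le\|\rho\|\}$, since $\varphi_\mu$ is bounded \cite[Ch.~IV, Theorem 8.1]{He}.
\item Let $\mathrm{PW}$ be the space of Fourier transforms of smooth functions supported in the unit ball of $\ga$. Every $W$-invariant element of $\mathrm{PW}$ equals $\widehat k$ for some $k\in\cH_\infty$ supported in $\{|g|\le1\}$. One has $k=\int_{\ga^*}\widehat k(\mu)\varphi_{-\mu}\,d\sigma(\mu)$, where $\sigma$ is the ($W$-invariant) Plancherel measure \cite[Ch.~IV, \S7]{He}.
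\item The $\sigma$-measure $\beta(\xi)$ of the unit ball about $\xi\in\ga^*$ satisfies $\beta(\xi)\asymp\prod_{\alpha>0}(1+|\langle\alpha,\xi\rangle|)^{m_\alpha}$, by the Gindikin--Karpelevich formula \cite[\S3]{DKV}. In particular, $\beta(\mu)\ll(1+\|\mu-\xi\|)^n\beta(\xi)$.
\item As $\g$ is simple, $\varphi_\mu(g)\ll(1+\|\mu\||g|)^{-1/2}$ for $\mu\in\ga^*$ and $|g|\le1$ \cite[Theorem 2]{BP}.
\end{itemize}
The function $k^-$ below is a minorant, which saves us from truncating spectral sums.

\begin{lemma}\label{testfn}
There is $Q>1$ such that for each $\xi\in\ga^*$ one can find $k^+,k^-\in\cH_\infty$, supported in $\{|g|\le1\}$, with the following properties.
\begin{enumerate}[(i)]
\item For $\mu\in\cT$ we have $\Re\widehat k^+(\mu)\ge\max(0,\Re\widehat k^-(\mu))$. If moreover $\|w\mu-\xi\|>Q$ for all $w\in W$, then $\Re\widehat k^-(\mu)\le0$.
\item The value $k^-(1)$ is positive and $\gg1$, and $k^\pm(g)\ll(1+\|\xi\||g|)^{-1/2}$.
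\end{enumerate}
\end{lemma}

\begin{proof}
We first find $b\in\mathrm{PW}$ that is positive on $\ga^*$ and has $|\arg b|\le\pi/4$ on $\cT$. (A similar use of the hyperbolic cosine is familiar from discriminant bounds \cite{Od}.) In orthonormal coordinates, put $E(z)=\prod_j\cosh(\epsilon z_j)^{-1}$. As $|\arg\cosh(x+iy)|\le|y|$ for $|y|<\pi/2$, we may fix $\epsilon>0$ so small that $E$ is holomorphic and bounded near $\cT$, with $|\arg E|\le\pi/4$ on $\cT$. Take a nonzero $b_0\in\mathrm{PW}$ that is nonnegative on $\ga^*$, and let $b(z)=\int_{\ga^*}b_0(y)E(z-y)\,dy$. This has the required sign and argument, and it extends to an element of $\mathrm{PW}$ because $E$ is a Schwartz function on $\ga^*$.

With $\langle\cdot,\cdot\rangle$ extended bilinearly to $\ga_\C^*$, put
\[
b^+(z)=10\,b(z),\qquad b^-(z)=\big(1-4\langle z,z\rangle/Q^2\big)b(z),
\]
and let $z\in\cT$. If $\|z\|\le Q$, then $|b^-(z)|\le5|b(z)|\le\Re b^+(z)$. If $\|z\|>Q$ and $Q$ is large, then $4\langle z,z\rangle/Q^2-1$ has argument $O(1/Q)$, and so $\Re b^-(z)\le0$. Thus (i) holds if we define $k^\pm$ by
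\[
\widehat k^\pm(\mu)=\frac1{|W|\beta(\xi)}\sum_{w\in W}b^\pm(w\mu-\xi).
\]

By inversion, $k^\pm=\beta(\xi)^{-1}\int b^\pm(\mu-\xi)\varphi_{-\mu}\,d\sigma(\mu)$. The positivity and rapid decay of $b$ give
\[
\beta(\xi)\ll\int b(\mu-\xi)\,d\sigma(\mu)\le\int b(\mu-\xi)(1+\|\mu-\xi\|)^3\,d\sigma(\mu)\ll\beta(\xi).
\]
Hence $k^-(1)\gg1$ once $Q$ is fixed large enough, independently of $\xi$. The upper bound in (ii) follows from the bound for $\varphi_{-\mu}$, since $1+\|\xi\||g|\le(1+\|\mu\||g|)(1+\|\mu-\xi\|)$ when $|g|\le1$.
\end{proof}

\subsection{The congruence condition}

View $\theta$ as a matrix acting on $\Lie G$, and put $J(g)=\Ad(g)\theta-\theta\Ad(g)$. If $g=e^Z\kappa\in G_{v_0}$, then $J(g)=2\sinh(\ad Z)\Ad(\kappa)\theta$. So $J(g)=0$ if and only if $go=o$, and
\be\label{Jreal}
|J(g)|_{v_0}\ll|g|\qquad(|g|\le1).
\ee
The entries of $J$ are polynomials over $F$ in the coordinates of $\SL_s$, and they vanish on $H$. Hence
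\be\label{Jfinite}
|J(g)|_v\le c_v|N|_v\qquad(v\mid N,\ g\in K_{N,v}).
\ee
Note also that $\prod_{v\mid N}|N|_v\le N^{-1}$.

\begin{lemma}\label{congruence}
There is $0<\eta\le1/2$, depending only on $G$, such that for each $y=y_j$ and every noncentral $\gamma\in G(F)$ with $\gamma_\infty\in C$,
\[
\vol\{x\in yK:x_v^{-1}\gamma x_v\in K_{N,v}\text{ for all }v\mid N\}\ll N^{-\eta}\|\gamma\|_f .
\]
\end{lemma}

\begin{proof}
Let $\cF\subset F[G]$ be the span of the entries of the maps $x\mapsto\Ad(x)^{-1}A\Ad(x)$, where $A$ runs over matrices over $F$. This space is finite-dimensional and stable under left translation. We fix a basis, which defines norms $|\cdot|_v$ on $\cF\otimes F_v$.

\emph{A rational curve.} The group $G$ is unirational over $F$ \cite[Theorem 18.2]{Bo}; that is, it receives a dominant $F$-rational map $\phi$ from an affine space. We may therefore choose finitely many $F$-points in the domain of $\phi$ such that no nonzero $f\in\cF$ vanishes at all of their images. Pass a polynomial curve through these points by Lagrange interpolation, apply $\phi$, and translate on the left. This gives an $F$-rational curve $\zeta(t)$ in $G$, with $\zeta(0)=1$, such that $f\mapsto f\circ\zeta$ is injective on $\cF$.

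As a matrix in $\SL_s$, we have $\zeta(t)=R(t)/a(t)$ with $R$ and $a$ polynomial, $R(0)=1$ and $a(0)=1$. After rescaling $t$, their coefficients lie in $\cO$. For $v\nmid D\infty$, the set $U_v=\{t\in\cO_v:|a(t)|_v=1\}$ then satisfies
\[
\zeta(U_v)\subset K_v,\qquad\vol U_v\ge\max\Big(\frac1{q_v},\,1-\frac{\deg a}{q_v}\Big)\ge\frac1{1+\deg a},
\]
where $\cO_v$ has volume one. Choose a nonzero $a_0\in\cO[t]$ and $M\ge1$ so that $f\mapsto a_0\cdot(f\circ\zeta)$ embeds $\cF$ in the polynomials of degree at most $M$. The integer $M$ depends only on $G$.

\emph{Small values.} If $p\in F_v[t]$ is nonzero of degree at most $M$, then
\be\label{onevar}
\vol\{t\in\cO_v:|p(t)|_v\le\epsilon|p|_v\}\le M\epsilon^{1/M}\qquad(\epsilon>0).
\ee
Indeed, by Gauss's lemma $|p(t)|_v/|p|_v=\prod|t-t_0|_v$, the product being over the roots $t_0\in\overline F_v$ with $|t_0|_v\le1$. For $\epsilon<1$, the set is therefore covered by at most $M$ discs of radius $\epsilon^{1/M}$.

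Let $0\neq f\in\cF$ and $x\in y_vK_v$. The polynomial $p_x(t)=a_0(t)f(x\zeta(t))$ satisfies $|f|_v\le c_v|p_x|_v$. This is because the embedding above has a left inverse over $F$, and translation by $x^{-1}$ acts on $\cF\otimes F_v$ with norm at most $c_v$. Put $\cE=\{x\in y_vK_v:|f(x)|_v\le\epsilon|f|_v\}$, and give $K_v$ volume one. Right invariance of Haar measure and \eqref{onevar} give
\[
\vol(\cE)\vol(U_v)=\int_{y_vK_v}\vol\{t\in U_v:x\zeta(t)\in\cE\}\,dx\le M(c_v\epsilon)^{1/M}.
\]
Thus $\vol\cE\le C_0\epsilon^{1/M}$, with $C_0$ independent of $v$, $f$ and $\epsilon$.

\emph{Conclusion.} The entries of $x\mapsto J(x^{-1}\gamma x)$ lie in $\cF$ and depend linearly on $\Ad\gamma$. One of them, say $f$, is nonzero; otherwise $\gamma$ would fix $X$ pointwise, contrary to Lemma \ref{slab}. We have $|f|_{v_0}\ll1$ as $\gamma_\infty\in C$, so \eqref{liouville} gives $\prod_{v\mid N}|f|_v\gg\|\gamma\|_f^{-1}$. By \eqref{Jfinite}, the volume in the lemma is at most
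\[
\prod_{v\mid N}C_0\big(c_v|N|_v/|f|_v\big)^{1/M}\ll N^{1/(2M)}\big(\|\gamma\|_f/N\big)^{1/M},
\]
where we used the divisor bound for $\prod_{v\mid N}C_0$. We may take $\eta=1/(2M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Put
\[
\Lambda=N(1+\|\xi\|),\qquad P=\Lambda^{\eta/(4h+22)},\qquad S=\{v\in\cP:q_v\le P,\ v\nmid N\}.
\]
Only $O(\log\Lambda)$ places divide $N$, so $|S|\asymp P/\log P$ when $\Lambda$ is large. Let $\omega$ and $\Phi$ be as in Proposition \ref{amplifier}; then $P^{24}\|\Phi\|_1\ll\Lambda^\eta$. Define $\Phi_N(g)$ to be $\Phi(g)$ if $g_v\in K_{N,v}$ for all $v\mid N$, and zero otherwise.

The space $L^2(Y_N)$ is the orthogonal sum of the finite-dimensional spaces $V(N,c)$. Let $B_c(x)=\sum_\psi|\psi(x)|^2$, summed over an orthonormal basis of $V(N,c)$, and let $\widehat\omega(c)$ be the eigenvalue of $\omega$ on this space. With $k^\pm$ as in Lemma \ref{testfn}, set
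\[
w_c^\pm=\vol(K_N)\,|\widehat\omega(c)|^2\,\Re\widehat k^\pm(\xi(c)).
\]
The real part of the pre-trace formula on $Y_N$ reads
\be\label{pretraceN}
\sum_cw_c^\pm B_c(x)=\Re\sum_{\gamma\in G(F)}\Phi_N(x_f^{-1}\gamma x_f)\,k^\pm(x_\infty^{-1}\gamma x_\infty).
\ee
We shall use Lemma \ref{testfn}(ii) in the forms $k^\pm\ll1$ and $k^\pm(g)\ll((1+\|\xi\|)|g|)^{-1/2}$.

Take the minus sign and $x=1$. As $\Phi_N=\Phi$ on $H(F)$, the terms with $\gamma\in H(F)$ contribute $k^-(1)\sum_{\gamma\in H(F)}\Phi(\gamma)\gg|S|^2$. Any other $\gamma$ that contributes has $\gamma_\infty\in G_\infty^0\smallsetminus K_\infty$, so $J(\gamma)\neq0$. Then \eqref{liouville}, \eqref{Jreal} and \eqref{Jfinite} give $|\gamma|\gg NP^{-12}$, whence $k^-(\gamma)\ll P^6\Lambda^{-1/2}$. By \eqref{count}, these terms add up to $O(P^6\|\Phi\|_1\Lambda^{-1/2})=O(1)$. In view of Lemma \ref{testfn}(i),
\be\label{lowerN}
\sum_{\|\xi(c)-\xi\|\le Q}w_c^+B_c(1)\ge\sum_cw_c^-B_c(1)\gg|S|^2 .
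\ee

Now take the plus sign, and integrate \eqref{pretraceN} over $[G]$ as in \eqref{integrated}. The central terms are $O(|S|)$. For noncentral $\gamma$, a dyadic decomposition and \eqref{volume} give
\[
\int_\Omega|k^+(x^{-1}\gamma x)|\,dx\ll(1+\|\xi\|)^{-1/2}\sum_{m\ge0}2^{m/2}\,2^{-m}\|\gamma\|_f\ll(1+\|\xi\|)^{-1/2}\|\gamma\|_f .
\]
This integral vanishes unless $\gamma_\infty\in C$, and in that case Lemma \ref{congruence} gives
\[
\int_{y_jK}\Phi_N(x^{-1}\gamma x)\,dx\ll\Phi(y_j^{-1}\gamma y_j)\,N^{-\eta}\|\gamma\|_f .
\]
Using $\|\gamma\|_f\ll P^{12}$ and \eqref{count} once more, we obtain
\be\label{upperN}
\sum_cw_c^+\dim V(N,c)\ll|S|+P^{24}\|\Phi\|_1\Lambda^{-\eta}\ll|S| .
\ee

The weights $w_c^+$ are nonnegative. By \eqref{lowerN} and \eqref{upperN}, some $c$ with $\|\xi(c)-\xi\|\le Q$ satisfies $B_c(1)\gg|S|\dim V(N,c)>0$. Now $B_c(1)^{1/2}$ is the norm of the functional $\psi\mapsto\psi(1)$ on $V(N,c)$. There is therefore a unit vector $\psi\in V(N,c)$ with
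\[
|\psi(1)|\gg|S|^{1/2}\sqrt{\dim V(N,c)} .
\]
This proves Theorem \ref{thm2} for any $0<\delta<\eta/(8h+44)$. \qed

\end{document}
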